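\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SP}{\operatorname{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\glie}{\mathfrak{g}}
\newcommand{\tlie}{\mathfrak{t}}
\newcommand{\llie}{\mathfrak{l}}
\newcommand{\vlie}{\mathfrak{v}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\uA}{\underline{\mathcal{A}}}
\newcommand{\uN}{\underline{\mathcal{N}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\qq}{\mathbf{q}}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
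\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{subsection}

\title{Abelian Unipotent Subgroup Schemes of Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $G$ be a connected reductive group over an algebraically closed
  field of characteristic $p>0$. For every finite Abelian unipotent
  group scheme $A$, we identify the scheme of homomorphisms $A\to G$
  with a scheme of commuting nilpotent elements of $\Lie(G)$ which
  depends only on the group algebra of $A$. This holds when $p$ is
  pretty good for $G$, and for no other $p$.

  When $A$ is the $d$-th Frobenius kernel of the additive group, with
  $d\ge 2$, one obtains the scheme that Suslin, Friedlander and Bendel
  attach to the cohomology of $G_d$. Here we find all pairs $(G,p)$
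  for which an equivariant identification exists. For varieties, it
  exists exactly when $p$ is not a torsion prime. For schemes, it
  exists exactly when $p$ is pretty good after symplectic direct
  factors are removed. Finally, we list the primes for which a simply
  connected exceptional group has an exponential-type representation.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a connected reductive group with Lie algebra
$\glie$, over an algebraically closed field $k$ of characteristic
$p>0$. McNinch \cite{M1} established two parallels between Abelian
unipotent subgroups of $G$ and nilpotent elements of $\glie$. We show
that both come from a single isomorphism of schemes, and we determine
the exact conditions on $p$ under which such isomorphisms exist.

\subsection{}\label{sub:main}

The first parallel is the order formula \cite[Theorem 1.1]{M1}, whose
group-theoretic half is due to Testerman \cite{Tes}. Let $p$ be good,
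and let $V$ be the unipotent radical of a distinguished parabolic
subgroup. The formula computes the least $m$ with $v^{p^m}=1$ for all
$v\in V$ and the least $m$ with $X^{[p^m]}=0$ for all $X\in\Lie(V)$,
and the two agree. The second parallel \cite[Theorem 9.5]{M1} matches
homomorphisms $\G_{a,d}\to G$ with commuting $d$-tuples of
$p$-nilpotent elements, under restrictions on $p$. Here $\G_{a,d}$ is
the $d$-th Frobenius kernel of $\G_a$.

To treat $\Z/p^m$ and $\G_{a,d}$ together, let $A$ be any finite
Abelian unipotent group scheme over $k$. Its group algebra $kA=k[A]^*$
is the coordinate ring of the Cartier dual of $A$, which is connected.
Hence \cite[14.4]{Wat} there is a presentation
\begin{equation}\label{eq:type}
  kA=k[u_1,\dots,u_d]/(u_1^{q_1},\dots,u_d^{q_d}),
\end{equation}
where each $q_i>1$ is a power of $p$. We call $\qq=(q_1,\dots,q_d)$
the \emph{type} of $A$. Let $\uN(\qq,\glie)$ be the closed subscheme
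of $\glie^d$ defined by
\[
  [X_i,X_j]=0,\qquad X_i^{[q_i]}=0\qquad(1\le i,j\le d).
\]
Let $\uHom(A,G)$ be the affine scheme of homomorphisms $A\to G$. The
group $G$ acts on both schemes by conjugation, and in general neither
is reduced. Pretty good primes and torsion primes are recalled in
\ref{sub:primes}.

\begin{theorem}
  The following are equivalent.
  \begin{enumerate}
  \item The prime $p$ is pretty good for $G$.
  \item For every finite Abelian unipotent group scheme $A$, of type
    $\qq$, there is a $G$-equivariant isomorphism of schemes
    $\uHom(A,G)\simeq\uN(\qq,\glie)$.
  \item For every $m\ge1$, the schemes $\{g\in G\mid g^{p^m}=1\}$ and
    $\{X\in\glie\mid X^{[p^m]}=0\}$ are $G$-equivariantly isomorphic.
  \end{enumerate}
\end{theorem}

The isomorphism in (2) is explicit, and it restricts to the unipotent
radical of every parabolic subgroup. For $A=\Z/p^m$ this gives the
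agreement of exponents in the order formula; see Corollary
\ref{sub:global}.

For $\GL_n$, statement (2) says that representations of $A$ are
modules over $kA$. For other groups, the earlier results that we know
concern special $A$. The varieties underlying the schemes in (3) are
matched by a Springer isomorphism compatible with $p$-th powers; see
\cite{M2,So2,So3}. The case $A=\G_{a,d}$ is discussed in
\ref{sub:second}. The theorem appears to be new for general $A$ even
on $k$-points, and for exceptional groups the statement about schemes
appears to be new already for $\Z/p$ and $\G_{a,2}$.

Section \ref{sec:reductive} contains preliminaries on reductive
groups. In section \ref{sec:log} we obtain an equivariant morphism
$\lambda:G\to\glie$ which carries $p$-th powers to $[p]$-th powers.
Such maps go back to Bardsley and Richardson \cite{BR}. The isomorphism
of the theorem sends $\phi:A\to G$ to the values of $u_1,\dots,u_d$ on
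the function $\lambda\circ\phi$. The main step, in section
\ref{sec:local}, is to prove that this is an isomorphism on the formal
neighborhood of the trivial homomorphism. Section \ref{sec:global}
passes from there to the whole scheme, and proves the converse.

\subsection{}\label{sub:second}

Write $\uA(d,G)=\uHom(\G_{a,d},G)$ and
$\uN_p(d,\glie)=\uN((p,\dots,p),\glie)$, and write $\A(d,G)$ and
$\NN_p(d,\glie)$ for the underlying varieties. Suslin, Friedlander and
Bendel \cite{SFB1,SFB2} proved that $\A(d,G)$ is homeomorphic to the
spectrum of the even cohomology ring of the Frobenius kernel $G_d$.
They identified it with $\NN_p(d,\glie)$ for classical groups.

McNinch \cite[Theorem 9.5]{M1} made this identification for
semisimple $G$ when $p>2h-2$, where $h$ is the Coxeter number, and with
smaller bounds for most exceptional types. His method gives the
varieties but not the schemes \cite[9.4]{M1}. Sobaje \cite{So1}
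constructed a canonical bijection in pretty good characteristic, and
also for the derived groups of such groups. In \cite{So2} he showed
that his exponential is the restriction of a Springer isomorphism. The
statement for varieties should therefore be regarded as known when $p$
is good and prime to the order of the fundamental group. We settle
both versions for all $G$ and $p$.

\begin{theorem}
  Fix $d\ge2$.
  \begin{enumerate}
  \item The $G$-varieties $\A(d,G)$ and $\NN_p(d,\glie)$ are
    isomorphic if and only if $p$ is not a torsion prime for $G$.
  \item The $G$-schemes $\uA(d,G)$ and $\uN_p(d,\glie)$ are isomorphic
    if and only if $G\simeq G'\times\prod_i\SP_{2n_i}$, where $p$ is
    pretty good for $G'$ and the product may be empty.
  \end{enumerate}
\end{theorem}

The symplectic factors matter only when $p=2$. Part (1) includes the
bad prime $3$ for $G_2$. The negative statements exclude every
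equivariant isomorphism, whether or not it comes from an exponential.
They do not address maps which are not equivariant, and we give no
description of $\A(d,G)$ at torsion primes.

Related obstructions are known. Levy, McNinch and Testerman \cite{LMT}
found, for each torsion prime, nil subalgebras of $\glie$ lying in no
Borel subalgebra. Cotner \cite{Cot} showed that there is no Springer
isomorphism when $p$ divides the order of the fundamental group. Our
proofs, in sections \ref{sec:varieties} and \ref{sec:schemes}, do not
use these results.

\subsection{}\label{sub:third}

A faithful representation $\rho$ of $G$ is of \emph{exponential type}
if the truncated exponential $\exp(d\rho(X))$ lies in $\rho(G)$ for
every $X\in\glie$ with $X^{[p]}=0$. McNinch's bounds come from
constructing such representations. In section \ref{sec:exceptional} we
show how far that method can go.

\begin{theorem}
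  A simply connected quasisimple group of exceptional type has an
  exponential-type representation precisely for the following primes:
  \[
    \begin{array}{c|c|c|c|c}
      G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
      p\ge3 & p=5,\ p=11,\ p\ge17 & p\ge17 & p\ge29 & p\ge59
    \end{array}
  \]
\end{theorem}

Thus the bounds of \cite{M1} for these representations are sharp in
types $E_6$, $E_7$ and $E_8$, while $G_2$ and $F_4$ each admit two
further primes.

\subsection{Notation and conventions}

Algebras denoted $k'$ are arbitrary commutative $k$-algebras.
Centralizers, kernels and fixed points are scheme-theoretic. The group
$G$ acts on $\glie^d$ by the diagonal adjoint action, without the
Frobenius twists written in \cite[9.4]{M1}. This is the action that
preserves the relations $[X_i,X_j]=0$.

For an affine group scheme $H$ of finite type, $kH=k[H]^*$ is an
algebra under convolution, with augmentation $\epsilon$. A morphism
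$f$ from $H$ to a finite dimensional vector space $M$ is an element of
$M\otimes k[H]$. We write $\langle u,f\rangle\in M$ for its value on
$u\in kH$. We use freely that homomorphisms $\G_{a,1}\to H$
correspond, by differentiation, to elements $X\in\Lie(H)$ with
$X^{[p]}=0$. Results are cited by the number of their subsection.

\section{Reductive groups}\label{sec:reductive}

\subsection{Pretty good primes and torsion primes}\label{sub:primes}

Fix a maximal torus $T$ in a Borel subgroup $B=TU$. Let $W$ be the Weyl
group, $X^*$ and $X_*$ the character and cocharacter lattices, $R$ the
set of roots, and $S$ the set of simple roots, numbered as in
\cite{Bou}. For $\alpha\in R$, let $h_\alpha$ be the image of
$\alpha^\vee$ in $\tlie=\Lie(T)=X_*\otimes k$.

Following Herpel \cite[2.11]{Her}, $p$ is \emph{pretty good} if
$X^*/\Z R'$ and $X_*/\Z R'^\vee$ have no $p$-torsion for every subset
$R'\subset R$. Equivalently \cite[2.12]{Her}, $p$ is good and this
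holds for $R'=R$. The condition passes to Levi subgroups. It holds for
$\GL_n$, and for quasisimple groups not of type $A$ in good
characteristic. It implies that the center of $G$ is smooth, and more
generally that the centralizer of every closed subgroup scheme is
smooth \cite[Theorem 1.1]{Her}.

The prime $p$ is a \emph{torsion prime} for $G$ \cite{St} if
$X_*/\Z R^\vee$ has $p$-torsion, or if one of the following holds:
\begin{itemize}
\item $p=2$ and $R$ has a component $B_n$ $(n\ge3)$, $D_n$ $(n\ge4)$,
  $G_2$, $F_4$ or $E_n$;
\item $p=3$ and $R$ has a component $F_4$ or $E_n$;
\item $p=5$ and $R$ has a component $E_8$.
\end{itemize}
For a simply connected quasisimple group, the bad primes which are not
torsion primes are $2$ for $C_n$ $(n\ge2)$ and $3$ for $G_2$.

\subsection{}\label{sub:typeA}

We need two elementary ways of locating torsion.

\begin{lem}
  If $X_*/\Z R^\vee$ has $p$-torsion, there are a non-empty
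  $J\subset S$, all of whose components have type $A_{p-1}$, and
  integers $c_\beta$ prime to $p$, such that
  $\sum_{\beta\in J}c_\beta\beta^\vee\in pX_*$. The same holds with
  roots and $X^*$ in place of coroots and $X_*$.
\end{lem}

\begin{proof}
  An element of order $p$ gives such a relation for some non-empty
  $J\subset S$. On each component of $J$, the vector $(c_\beta)$ is
  killed modulo $p$ by the Cartan matrix and has no zero entry. In type
  $A_n$ this means $c_i\equiv ic_1$ and $(n+1)c_1\equiv0$, so $n=p-1$.

  For odd $p$, the only other Cartan matrix which is singular modulo
  $p$ is that of $E_6$ with $p=3$. Its null vectors, the multiples of
  $(1,0,2,0,1,2)$, have zero entries. For $p=2$, note that a connected
  diagram of rank at least $2$ has an end node $\beta$ whose neighbor
  $\beta'$ makes $\langle\beta,\beta'^\vee\rangle$ odd. So the rank is
  $1$. The last assertion follows by passing to the dual root datum.
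\end{proof}

\subsection{}\label{sub:weyl}

\begin{lem}
  Let $R'\subset R$, let $\beta_1,\dots,\beta_s\in R'$ be a basis of
  its rational span, and put $w=s_{\beta_1}\cdots s_{\beta_s}$. If
  $X^*/\Z R'$ or $X_*/\Z R'^\vee$ has $p$-torsion, then so does
  $X^*/(1-w)X^*$.
\end{lem}

\begin{proof}
  Since the $\beta_i$ are independent, a vector fixed by $w$ is fixed
  by each $s_{\beta_i}$. Thus $1-w$ has rank $s$, and $(1-w)X^*$ has
  finite index in $\Z R'$. Consequently the torsion of $X^*/(1-w)X^*$
  maps onto that of $X^*/\Z R'$. The same argument applies to $X_*$.
  Finally, $X^*/(1-w)X^*$ and $X_*/(1-w)X_*$ are cokernels of
  mutually transposed maps, so their torsion subgroups are isomorphic.
\end{proof}

\subsection{Borel subgroups}\label{sub:borel}

\begin{lem}
  If $p$ is pretty good, every homomorphism from a finite Abelian
  unipotent group scheme to $G$ is conjugate to one with values in
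  $U$.
\end{lem}

\begin{proof}
  Let $A'$ be the image. It suffices to show that $A'$ lies in a Borel
  subgroup. If $\Lie(A')=0$, then $A'$ is a finite $p$-group and the
  claim is \cite[30.4]{Hum}. Otherwise choose $0\ne X\in\Lie(A')$.
  Then $X$ is nilpotent and $A'\subset C_G(X)$. The $k$-points of
  $C_G(X)$ lie in a proper parabolic subgroup $P$, namely the
  instability parabolic of $X$ \cite[Cor.~3.5]{Kem}. As $C_G(X)$ is
  smooth, it is a subgroup scheme of $P$. Now apply induction on
  $\dim G$ to the image of $A'$ in the Levi quotient of $P$.
\end{proof}

\section{Logarithms}\label{sec:log}

\subsection{}\label{sub:log}

A \emph{quasi-logarithm} \cite[1.8]{KV} is a $G$-equivariant morphism
$\lambda:G\to\glie$ with $\lambda(1)=0$ whose differential at $1$ is
the identity. The ingredients of the next result are known. The
construction from a trace form is in \cite{BR}, its compatibility with
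$p$-th powers is in \cite{M2}, and the reduction to standard groups
follows the ideas of \cite[\S5]{Her}.

\begin{prop}
  If $p$ is pretty good, then $G$ has a quasi-logarithm satisfying the
  identity of morphisms
  \begin{equation}\label{eq:power}
    \lambda(g^p)=\lambda(g)^{[p]}.
  \end{equation}
\end{prop}

\begin{proof}
  Tori have quasi-logarithms, and existence passes to products and to
  direct factors. It also passes in both directions along a separable
  central isogeny $G_1\to G_2$. Indeed, one can pull back from $G_2$.
  In the other direction, the kernel has order $n$ prime to $p$, and
  if $\lambda_1$ is a quasi-logarithm of $G_1$ then
  $g\mapsto n^{-1}\lambda_1(g^n)$ descends to $G_2$.

  Let $H$ be a product with one factor for each component of $R$. We
  take $\GL_n$ in type $A_{n-1}$, the orthogonal or symplectic group
  in the other classical types, and the adjoint group in the
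  exceptional types. Then $p$ is pretty good for $H$. Each factor has a
  representation $\rho$ whose trace form on the Lie algebra is
  non-degenerate \cite[I.5.3]{SS}. Orthogonal projection of
  $\rho(g)-1$ to the Lie algebra gives a quasi-logarithm.

  Let $K$ be the identity component of the fiber product of $G$ and $H$
  over their common adjoint group. Both centers are smooth. So $K$ is
  reductive, and it maps onto $G$ and $H$ with smooth central kernels.
  Let $D$ be the identity component of $\ker(K\to G)$, a torus. The
  sequence
  \[
    0\to X_*(D)\to X_*(K)/\Z R^\vee\to X_*/\Z R^\vee\to0
  \]
  is exact after tensoring with $\Z_{(p)}$, where $X_*(K)$ refers to
  the maximal torus of $K$ over $T$. It then splits, since the last
  term becomes free. Clearing denominators gives a homomorphism
  $K\to D$ whose restriction to $D$ is a power map of exponent prime to
  $p$. Hence $K\to G\times D$ is a separable isogeny. In the same way,
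  $K$ is separably isogenous to the product of $H$ with a torus.
  Therefore $G$ has a quasi-logarithm.

  Give $G$ its split $\F_p$-structure. Quasi-logarithms are the
  solutions in $k[G]\otimes\glie$ of a system of linear equations over
  $\F_p$, so there is one, $\lambda$, defined over $\F_p$. It maps $T$
  to $\glie^T=\tlie$. In coordinates given by a basis of $X^*$, the
  restriction $\lambda|_T$ is a tuple of Laurent polynomials over
  $\F_p$. So \eqref{eq:power} holds on $T$. The conjugates of $T$ are
  dense, so it holds on $G$.
\end{proof}

\section{Abelian unipotent groups over Artin rings}\label{sec:local}

In this section $\lambda$ is a quasi-logarithm satisfying
\eqref{eq:power}, and $A$ is as in \eqref{eq:type}. We write $A$
additively.

\subsection{}\label{sub:gamma}

Let $\Lambda$ be a finite dimensional commutative local $k$-algebra
with maximal ideal $\mm$. Define an affine group scheme $\Gamma$ over
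$k$ by
\[
  \Gamma(k')=\ker\bigl(G(\Lambda\otimes k')\to G(k')\bigr).
\]
Its $p$-Lie algebra is $\glie\otimes\mm$. Since $\lambda$ is \'etale
at $1$, it induces a $\Gamma$-equivariant \emph{isomorphism} of
$k$-schemes
\[
  \lambda:\Gamma\to\glie\otimes\mm,
\]
which again satisfies \eqref{eq:power}. Homomorphisms $A\to\Gamma$ are
the $\Lambda$-points of $\uHom(A,G)$ which are trivial modulo $\mm$.

The next lemma transfers \eqref{eq:power} from points to the whole
group algebra. The device of linearizing a double centralizer is taken
from the proof of \cite[Cor.~6.1]{M1}.

\begin{lem}
  Let $H$ be an Abelian affine group scheme of finite type, and let
  $\psi:H\to\Gamma$ be a homomorphism. Then the elements
  $\langle u,\lambda\psi\rangle$, for $u\in kH$, commute with each
  other, and
  \[
    \langle u^p,\lambda\psi\rangle=\langle u,\lambda\psi\rangle^{[p]}.
  \]
\end{lem}

\begin{proof}
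  Let $C$ be the centralizer of $\psi$ in $\Gamma$, and let $Z$ be the
  centralizer of $C$. Then $\psi$ factors through $Z$. It also factors
  through $C$, so $Z\subset C$ and $Z$ is Abelian. By equivariance,
  $\lambda$ maps $Z=\Gamma^C$ isomorphically onto the linear space
  $(\glie\otimes\mm)^C=\Lie(Z)$. Thus $Z$ is \emph{reduced}, and
  $\lambda\psi$ has values in the Abelian Lie algebra $\Lie(Z)$.

  Using the algebra homomorphism $kH\to kZ$, we may assume that $H=Z$.
  Choose a finite dimensional subcoalgebra $D\subset k[Z]$ with
  $\lambda|_Z\in\Lie(Z)\otimes D$. The two sides of the required
  identity depend only on the image of $u$ in the commutative algebra
  $D^*$, and both are additive and $p$-semilinear in $u$. Since $Z$ is
  reduced, $D^*$ is spanned by evaluations at $k$-points. For such an
  evaluation the identity is \eqref{eq:power}.
\end{proof}

\subsection{}\label{sub:centralizers}

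For any morphism of schemes $\phi:A\to\Gamma$, put
\[
  \Theta(\phi)=\bigl(\langle u_1,\lambda\phi\rangle,\dots,
  \langle u_d,\lambda\phi\rangle\bigr)\in(\glie\otimes\mm)^d.
\]
Suppose that $\mm\ne0$, and choose an ideal
$0\ne\mathfrak a\subset\mm$ with $\mm\mathfrak a=0$. Bars will denote
reduction modulo $\mathfrak a$. The kernel $N$ of
$\Gamma\to\bar\Gamma$ is the vector group $\glie\otimes\mathfrak a$.
Taylor expansion, with $\mm\mathfrak a=0$, shows that $N$ is central
and that
\begin{equation}\label{eq:translate}
  \lambda(gn)=\lambda(g)+n\qquad(g\in\Gamma(k'),\ n\in N(k')).
\end{equation}
We also use the following fact, over any $k'$:
\begin{equation}\label{eq:additive}
  \text{a homomorphism $\chi:A\to N$ with
    $\langle u_i,\chi\rangle=0$ for all $i$ is zero.}
\end{equation}
Indeed, $\langle uv,\chi\rangle=\epsilon(u)\langle v,\chi\rangle+
\epsilon(v)\langle u,\chi\rangle$, so $\chi$ vanishes on $1$ and on all
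monomials of degree at least $2$ in the $u_i$.

\begin{lem}
  Let $\phi:A\to\Gamma$ be a morphism such that $\bar\phi$ is a
  homomorphism. Then $\phi$ and $\Theta(\phi)$ have the same
  centralizer in $\Gamma$.
\end{lem}

\begin{proof}
  By equivariance, the centralizer of $\phi$ fixes $\Theta(\phi)$.
  Conversely, let $g\in\Gamma(k')$ fix $\Theta(\phi)$. By induction on
  $\dim\Lambda$, the element $\bar g$ centralizes $\bar\phi$. So
  $g\phi(a)g^{-1}=\phi(a)\chi(a)$ for a morphism $\chi:A\to N$ over
  $k'$. Since $\phi(a+b)^{-1}\phi(a)\phi(b)$ lies in the central
  subgroup $N$, the map $\chi$ is a homomorphism. By
  \eqref{eq:translate} we have $\Ad(g)\lambda\phi=\lambda\phi+\chi$.
  Hence $\langle u_i,\chi\rangle=0$ for all $i$, and $\chi=0$ by
  \eqref{eq:additive}.
\end{proof}

\subsection{}\label{sub:local}

\begin{prop}
  The map $\Theta$ is a bijection from $\Hom(A,\Gamma)$ to the set of
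  commuting tuples $(X_1,\dots,X_d)$ in $\glie\otimes\mm$ with
  $X_i^{[q_i]}=0$ for all $i$.
\end{prop}

\begin{proof}
  By Lemma \ref{sub:gamma}, $\Theta$ has values in this set. We use
  induction on $\dim\Lambda$, the case $\Lambda=k$ being trivial. Two
  homomorphisms with the same image under $\Theta$ have the same
  reduction, so they differ by a homomorphism $A\to N$. By
  \eqref{eq:translate} and \eqref{eq:additive} they are equal.

  For surjectivity, let $(X_i)$ be given, and let $\bar\phi$ be the
  homomorphism with $\Theta(\bar\phi)=(\bar X_i)$. Through $\lambda$,
  morphisms $A\to\Gamma$ are the same as linear maps
  $kA\to\glie\otimes\mm$. Since $1,u_1,\dots,u_d$ are independent, we
  can lift $\bar\phi$ to a morphism $\phi$ with $\phi(0)=1$ and
  $\Theta(\phi)=(X_i)$. Define $c:A\times A\to N$ by
  \[
    \phi(a)\phi(b)=\phi(a+b)\,c(a,b).
  \]
  We must correct $\phi$ so as to remove $c$.

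  We first show that the values of $\phi$ commute. Let $C$ be the
  common centralizer of the $X_i$ in $\Gamma$. By Lemma
  \ref{sub:centralizers}, it is also the centralizer of $\phi$. As the
  $X_i$ commute, they lie in $\Lie(C)$. Therefore every value of $\phi$
  fixes every $X_i$. This says that $\phi$ factors through $C$, and so
  the values of $\phi$ commute.

  It follows that $\tilde A=A\times_{\bar\Gamma}\Gamma$ is an Abelian
  group scheme. Identify it with the scheme $A\times N$ so that the
  projection $\psi:\tilde A\to\Gamma$ is $\psi(a,n)=\phi(a)n$. The group
  law is then
  \[
    (a,n)+(b,n')=(a+b,\ n+n'+c(a,b)).
  \]
  Thus $k[A]\oplus N^*$ is a subcoalgebra of $k[\tilde A]$. Its dual is
  a commutative quotient algebra $E=kA\oplus N$ of $k\tilde A$, with
  product
  \begin{equation}\label{eq:product}
    (u,n)(v,n')=\bigl(uv,\ \epsilon(v)n+\epsilon(u)n'+
    \langle u\otimes v,c\rangle\bigr).
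  \end{equation}
  By \eqref{eq:translate}, pairing with $\lambda\psi$ factors through
  $E$, where it is given by
  $(u,n)\mapsto\langle u,\lambda\phi\rangle+n$.

  Put $v_i=(u_i,0)\in E$. Then $v_i^{q_i}=(0,n_i)$ for some $n_i\in N$.
  Lemma \ref{sub:gamma}, applied to $\psi$, gives
  \[
    n_i=\langle v_i^{q_i},\lambda\psi\rangle
    =\langle v_i,\lambda\psi\rangle^{[q_i]}=X_i^{[q_i]}=0.
  \]
  By \eqref{eq:type}, there is therefore an algebra homomorphism
  $kA\to E$ with $u_i\mapsto v_i$. It has the form
  $u\mapsto(u,\langle u,\chi\rangle)$ for a morphism $\chi:A\to N$ with
  $\langle u_i,\chi\rangle=0$ for all $i$. By \eqref{eq:product}, its
  multiplicativity means that
  \[
    \chi(a+b)=\chi(a)+\chi(b)+c(a,b).
  \]
  Hence $a\mapsto\phi(a)\chi(a)$ is a homomorphism, and $\Theta$ sends
  it to $(X_i)$.
\end{proof}

\section{The scheme of homomorphisms}\label{sec:global}

\subsection{}\label{sub:global}

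We now prove the implication (1)$\Rightarrow$(2) of Theorem
\ref{sub:main}, in explicit form.

\begin{theorem}
  Let $p$ be pretty good, let $\lambda$ be as in Proposition
  \ref{sub:log}, and let $A$ be as in \eqref{eq:type}. Then
  $\Theta(\phi)=(\langle u_i,\lambda\phi\rangle)_i$ defines a
  $G$-equivariant isomorphism of schemes
  $\uHom(A,G)\to\uN(\qq,\glie)$.
\end{theorem}

\begin{proof}
  Put $\XX=\uHom(A,G)$, and let $o\in\XX$ be the trivial homomorphism.
  The formula defines an equivariant morphism $\XX\to\glie^d$. A regular
  dominant cocharacter contracts $U$ to $1$. So Lemma \ref{sub:borel}
  shows that every non-empty closed $G$-stable subset of $\XX$ contains
  $o$.

  Consider the ideal of $k[\XX]$ generated by the pullbacks of the
  equations of $\uN(\qq,\glie)$. It is $G$-stable. By Proposition
  \ref{sub:local} it vanishes in the completed local ring at $o$, so
  its support misses $o$. The support is therefore empty, and $\Theta$
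  maps $\XX$ to $\uN(\qq,\glie)$. The same proposition shows that
  $\Theta$ induces an isomorphism of completed local rings at $o$. The
  locus where $\Theta$ is not \'etale is closed, $G$-stable and misses
  $o$. Hence $\Theta$ is \'etale.

  Next we show that $\Theta$ is finite. Let $\XX^+$ be the variety of
  homomorphisms $A\to U$. The cocharacter above makes $k[\XX^+]$ a
  graded algebra, which we may take to be non-negatively graded with
  $k$ in degree $0$. In a basis of weight vectors, the coordinates of
  $\Theta|_{\XX^+}$ are homogeneous and vanish at $o$. They generate an
  ideal of finite codimension, since $\Theta$ has finite fibers. By the
  graded Nakayama lemma, $\XX^+\to\glie^d$ is finite. It follows that
  \[
    G\times^B\XX^+\to G\times^B\glie^d\simeq G/B\times\glie^d\to\glie^d
  \]
  is proper. This composite factors through the map
  $G\times^B\XX^+\to\XX$, which is surjective by Lemma \ref{sub:borel}.
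  So the affine morphism $\Theta$ is proper, and hence finite.

  The fiber $\Theta^{-1}(0)$ is finite and $G$ is connected. Each point
  of this fiber is thus a closed orbit, and so equals $o$. The finite
  \'etale map $\Theta$ therefore has degree $1$ over $0$. Its target is
  a cone, hence connected, so $\Theta$ is an isomorphism.
\end{proof}

\begin{cor}
  Let $p$ be pretty good, and let $V$ be the unipotent radical of any
  parabolic subgroup, with Lie algebra $\vlie$. Then $\Theta$ restricts
  to an isomorphism $\uHom(A,V)\simeq\uN(\qq,\vlie)$. In particular,
  $v^{p^m}=1$ for all $v\in V$ if and only if $X^{[p^m]}=0$ for all
  $X\in\vlie$.
\end{cor}

\begin{proof}
  For a suitable cocharacter $\gamma$, the group $V$ represents the
  functor of points of $G$ which $\gamma$ contracts to $1$
  \cite[2.1.8]{CGP}. Likewise $\vlie$ represents the points of $\glie$
  contracted to $0$. So the two schemes in question consist of the
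  points contracted to $o$ and to $0$, and an equivariant isomorphism
  matches them. For the last assertion, take $A=\Z/p^m$ and compare
  dimensions.
\end{proof}

\subsection{}

\begin{proof}[End of the proof of Theorem \ref{sub:main}]
  The group $\Z/p^m$ has type $(p^m)$, so (2) implies (3). Assume (3).
  Let $w\in W$, and put $M=X^*/(1-w)X^*$. Take the subschemes fixed by
  $T$ and by a representative of $w$. On the group side we obtain the
  diagonalizable group with character group $M/p^mM$, a scheme of
  length $|M/p^mM|$. On the other side we obtain the kernel of the
  $m$-th Frobenius map of the vector space $\tlie^w$. Its length is
  $p^{m\dim\tlie^w}=|M/pM|^m$. These lengths agree for all $m$, so $M$
  has no $p$-torsion. Since $w$ was arbitrary, Lemma \ref{sub:weyl}
  shows that $p$ is pretty good.
\end{proof}

\section{The variety $\A(d,G)$}\label{sec:varieties}

This section proves Theorem \ref{sub:second}(1).

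\subsection{Exponential-type representations}\label{sub:exptype}

Suppose that $G$ has an exponential-type representation, which we use
to regard $G$ as a matrix group. Then
\[
  (X_0,\dots,X_{d-1})\mapsto
  \Bigl(t\mapsto\prod_i\exp(t^{p^i}X_i)\Bigr)
\]
is an equivariant isomorphism $\NN_p(d,\glie)\simeq\A(d,G)$. It is an
isomorphism of schemes if $\exp(X)\in G(k')$ for all $k'$ and all
$X\in\glie\otimes k'$ with $X^{[p]}=0$. See \cite[Lemma 1.7]{SFB1} and
\cite[9.4]{M1}.

The stronger condition holds for $\SP_{2n}$ in every characteristic
\cite[Lemma 1.8]{SFB1}. Indeed, if $*$ is the symplectic adjoint, then
$X^*=-X$ and $X^p=0$ imply $\exp(X)^*\exp(X)=\exp(-X)\exp(X)=1$.

\begin{lem}
  For $p=3$ and $p=5$, the representation of $G_2$ on the split
  octonions is of exponential type.
\end{lem}

\begin{proof}
  Let $a$ and $b$ be the short and long simple roots. Let $\vlie$ be
  the sum of the root spaces whose $b$-coefficient is positive. We
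  claim that every $X$ with $X^{[p]}=0$ is conjugate into $\vlie$.

  We may assume that $X=xe_a+ye_b+\cdots\in\Lie(U)$. Then $xy=0$. For
  $p=3$ this holds because, by Jacobson's formula, the coefficient of
  $e_{2a+b}$ in $X^{[3]}$ is $\pm2x^2y$. For $p=5$ it holds because a
  regular nilpotent element has $X^{[5]}\ne0$ \cite[Theorem 5.4]{M1}.
  If $x=0$, then $X\in\vlie$. If $y=0$, conjugate by the subgroup
  $\SL_2$ belonging to $b$. It acts on $ke_a+ke_{a+b}$ by its natural
  representation, so we can arrange that $x=y=0$. This proves the
  claim.

  Lift $X\in\vlie$ to an element $\tilde X$ in the span of the same
  root vectors over the ring of Witt vectors of $k$. The weights of the
  octonions have $b$-coefficient $-1$, $0$ or $1$, so $\tilde X^3=0$.
  Thus $1+\tilde X+\tilde X^2/2$ is the exponential of a nilpotent
  derivation in characteristic $0$, and it is integral. It is an
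  automorphism of the octonions over the Witt vectors, and its
  reduction is $\exp(X)$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{sub:second}(1)]
  Let $p$ be a non-torsion prime. Homomorphisms $\G_{a,d}\to G$ over
  $k$ have values in the derived group, and nilpotent elements lie in
  its Lie algebra. So neither variety changes if we pass to the derived
  group. The simply connected cover of the derived group is \'etale,
  hence an isomorphism on Frobenius kernels. Both varieties are
  compatible with products. We may therefore assume that $G$ is simply
  connected and quasisimple.

  For $\SL_n$, apply Theorem \ref{sub:main} to $\GL_n$. For the other
  types in good characteristic, apply it to $G$. There remain
  $\SP_{2n}$ with $p=2$ and $G_2$ with $p=3$, which have
  exponential-type representations.
\end{proof}

\subsection{}\label{sub:extension}

The following dimension count allows us to draw conclusions from an
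isomorphism about which nothing is known except its equivariance. Let
$Z$ be an Abelian affine group scheme of finite type. The sets
$\HH_i(Z)=\Hom(\G_{a,i},Z)$ are Abelian linear algebraic groups, and
$\HH_1(Z)$ is the vector space of $p$-nilpotent elements of $\Lie(Z)$.

\begin{lem}
  If $\dim\HH_d(Z)=d\cdot\dim\HH_1(Z)$ for some $d\ge2$, then the
  restriction $\HH_2(Z)\to\HH_1(Z)$ is surjective.
\end{lem}

\begin{proof}
  Put $r=\dim\HH_1(Z)$. A homomorphism on $\G_{a,i+1}$ which is trivial
  on $\G_{a,i}$ factors through the quotient $\G_{a,1}$. So the kernel
  of $\HH_{i+1}(Z)\to\HH_i(Z)$ has dimension $r$. The hypothesis then
  forces $\dim\HH_2(Z)\ge2r$, and the image of $\HH_2(Z)$ in the vector
  group $\HH_1(Z)$ has dimension $r$.
\end{proof}

\subsection{}\label{sub:rigid}

Let $\tau$ be a cocharacter of a connected reductive group $L$. Call a
homomorphism $\phi$ from $\G_a$ or $\G_{a,i}$ to $L$
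\emph{homogeneous} if $\tau(s)\phi(t)\tau(s)^{-1}=\phi(s^2t)$.

\begin{lem}
  If all weights of $\tau$ on $\Lie(L)$ are less than $2p$, then a
  homogeneous homomorphism is determined by its tangent vector.
\end{lem}

\begin{proof}
  It suffices to treat $\G_{a,i}$. Then $\phi$ factors through the big
  cell for a maximal torus containing the image of $\tau$. The root
  coordinates and torus coordinates on the big cell are eigenfunctions
  for $\tau$, with weights of absolute value less than $2p$. Each
  therefore pulls back to a multiple of some $t^j$ with $j<p$. So
  $\phi$ is determined by its restriction to $\G_{a,1}$.
\end{proof}

\subsection{Torsion primes}\label{sub:negative}

Let $J\subset S$ have all its components of type $A_{n-1}$ for various
$n\le p$. Let $L$ be the corresponding Levi subgroup, with Lie algebra
$\llie$. The representations $\Sym^{n-1}$ give a homomorphism
$\sigma:\SL_2\to L$. Its restriction $\tau$ to the diagonal torus is
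the sum of the positive coroots of $L$, and has weights at most $2p-2$
on $\llie$. Put
\[
  x(t)=\sigma\begin{pmatrix}1&t\\0&1\end{pmatrix}.
\]
The tangent vector $e$ of $x$ satisfies $e^{[p]}=0$. Since $n\le p$,
it is a sum $\sum_{\beta\in J}e_\beta$ of non-zero root vectors.

\begin{lem}
  Let $p$ be a torsion prime. Then $J$ can be chosen so that there is
  an $L$-submodule $M\subset\glie$ with the following properties. The
  weights of $\tau$ on $M$ lie in $[1-2p,2p-1]$, and $M$ contains a
  vector $Y\ne0$ of negative weight with $[e,Y]=0$.
\end{lem}

\begin{proof}
  Suppose first that $X_*/\Z R^\vee$ has $p$-torsion. Take $J$ and
  $c_\beta$ from Lemma \ref{sub:typeA}. Choose non-zero
  $f_\beta\in\glie_{-\beta}$ with $[e_\beta,f_\beta]=h_\beta$. Then
  $Y=\sum c_\beta f_\beta$ has weight $-2$, and
  $[e,Y]=\sum c_\beta h_\beta=0$. Take $M=\llie$.

  Otherwise, by \ref{sub:primes}, the Dynkin diagram contains one of
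  the subdiagrams in the following table. Let $J$ consist of all its
  nodes except $\alpha$.
  \[
    \begin{array}{c|c|c|c|l}
      p&\text{subdiagram}&\alpha&J&-\langle\alpha,\tau\rangle\\ \hline
      2&G_2&\alpha_2&A_1&3\\
      2&B_3&\alpha_2&A_1+A_1&1+2\\
      2&D_4&\alpha_2&A_1+A_1+A_1&1+1+1\\
      3&F_4&\alpha_2&A_1+A_2&1+4\\
      3&E_6&\alpha_4&A_1+A_2+A_2&1+2+2\\
      5&E_8&\alpha_5&A_4+A_3&6+3
    \end{array}
  \]
  In each case $\langle\alpha,\tau\rangle=1-2p$. Let $M$ be the sum of
  the root spaces for the roots in $\alpha+\Z J$. Its lowest weight is
  $1-2p$. As $M$ is a module for $\SL_2$, its highest weight is $2p-1$.
  Let $Y$ be the last non-zero term of the sequence
  $(\ad e)^je_\alpha$. Since $(\ad e)^p=0$, the weight of $Y$ is at
  most $1-2p+2(p-1)=-1$.
\end{proof}

\subsection{}

\begin{proof}[Proof of necessity in Theorem \ref{sub:second}(1)]
  Suppose that $p$ is a torsion prime and that the two $G$-varieties
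  are isomorphic. Keep the notation of \ref{sub:negative}. Let
  $C=C_G(e)$ and $Z=C_G(C)$. The group $Z$ fixes every element of
  $\Lie(C)$, in particular $e$ and $Y$. Hence $Z\subset C$, and $Z$ is
  Abelian. Moreover $Z\subset L$, since $C$ contains the central torus
  of $L$. Finally $e\in\glie^C=\Lie(Z)$.

  The $k$-points fixed by the group scheme $C$ form the closed subset
  $\HH_d(Z)$ of $\A(d,G)$, and the closed subset $\HH_1(Z)^d$ of
  $\NN_p(d,\glie)$. An equivariant isomorphism matches these subsets.
  By Lemma \ref{sub:extension}, $\HH_2(Z)\to\HH_1(Z)$ is surjective.

  The cocharacter $\tau$ normalizes $C$ and $Z$. So $\G_m$ acts on the
  groups $\HH_i(Z)$ by
  \[
    (s\cdot\phi)(t)=\tau(s)\phi(s^{-2}t)\tau(s)^{-1}.
  \]
  The fixed points in $\HH_1(Z)$ form a linear subspace containing $e$.
  For a surjection of algebraic groups which is equivariant under a
  torus, the induced map on identity components of the fixed groups is
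  surjective \cite[9.6]{Bor}. Thus there is a homogeneous
  $\phi:\G_{a,2}\to Z\subset L$ with tangent vector $e$. By Lemma
  \ref{sub:rigid}, $\phi$ is the restriction of $x$.

  It follows that $\Ad(x(t))Y\equiv Y$ modulo $t^{p^2}$. The coefficient
  of $t^j$ in $\Ad(x(t))$ raises weights by $2j$. So the bounds on the
  weights of $M$ show that $\Ad(x(t))Y$ has degree at most $2p-1<p^2$
  in $t$. Hence $Y$ is fixed by $x(\G_a)$. But a weight vector in a
  rational $\SL_2$-module which is fixed by the upper unipotent
  subgroup has non-negative weight. This contradicts the choice of $Y$.
\end{proof}

\section{The scheme $\uA(d,G)$}\label{sec:schemes}

This section proves Theorem \ref{sub:second}(2). Sufficiency follows
from Theorem \ref{sub:main} and from \ref{sub:exptype}, because
$\G_{a,d}$ has type $(p,\dots,p)$ and both schemes are compatible with
products. For necessity we restrict to the maximal torus.

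\subsection{}\label{sub:product}

\begin{prop}
  Suppose that $\uA(d,G)\simeq\uN_p(d,\glie)$ as $G$-schemes for some
  $d\ge2$. Then there is a $W$-equivariant linear map
  $\mu:\Sym^p\tlie\to\tlie$ with $\mu(x^p)=x^{[p]}$ for all
  $x\in\tlie$.
\end{prop}

\begin{proof}
  Taking fixed points of $T$ gives a $W$-equivariant isomorphism
  $\uA(d,T)\simeq\uA(1,T)^d$. The coordinate ring of $\uA(1,T)$ is the
  graded algebra
  \[
    \Lambda=k[\tlie]/(\xi^p\mid\xi\in\tlie^*).
  \]
  Define an Abelian affine group scheme by
  $Z(k')=T(\Lambda\otimes k')^W$, where $W$ acts on both $T$ and
  $\Lambda$. Then $\uA(i,Z)$ is the scheme of $W$-equivariant morphisms
  $\uA(1,T)\to\uA(i,T)$. Hence $\HH_d(Z)\simeq\HH_1(Z)^d$ as varieties.
  By Lemma \ref{sub:extension}, the identity map of $\uA(1,T)$ extends
  to a $W$-invariant homomorphism $\phi:\G_{a,2}\to T$ over $\Lambda$.

  For $\chi\in X^*$, let $\bar\chi\in\tlie^*\subset\Lambda$ be its
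  differential, and put $\phi_\chi=\chi\circ\phi$. By the description
  of homomorphisms $\G_{a,2}\to\GL_1$ in \ref{sub:exptype},
  \[
    \phi_\chi(t)=\exp(t\bar\chi)\exp(t^pr_\chi)
  \]
  for some $r_\chi\in\Lambda$ with $r_\chi^p=0$. Take the logarithmic
  differential $d\phi_\chi/\phi_\chi$ with respect to $\Lambda$. Its
  coefficients lie in $\Omega_{\Lambda/k}=\Lambda\otimes\tlie^*$. Let
  $\omega_\chi\in\Sym^{p-1}(\tlie^*)\otimes\tlie^*$ be the homogeneous
  part of degree $p$ in the coefficient of $t^p$. By construction,
  $\chi\mapsto\omega_\chi$ is additive and $W$-equivariant. The
  truncated exponential satisfies $\exp'(z)/\exp(z)\equiv1+z^{p-1}$
  modulo $z^p$. Therefore
  \[
    \omega_\chi=\bar\chi^{\,p-1}d\bar\chi+dr,
  \]
  where $r$ is a homogeneous polynomial of degree $p$ representing the
  degree $p$ part of $r_\chi$.

  Since $(p-1)!$ is invertible, we may polarize the first factor and
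  regard $\omega_\chi$ as a $p$-linear form on $\tlie$. Explicitly,
  \[
    \omega_\chi(x_1,\dots,x_p)=\bar\chi(x_1)\cdots\bar\chi(x_p)
    +\frac1{(p-1)!}\,\partial_{x_1}\cdots\partial_{x_p}r.
  \]
  This form is symmetric. On the diagonal the second term is
  $p\cdot r(x)=0$, so
  $\omega_\chi(x,\dots,x)=\bar\chi(x)^p=\bar\chi(x^{[p]})$. Define
  $\mu(x_1\cdots x_p)\in\tlie=\Hom(X^*,k)$ to be the map
  $\chi\mapsto\omega_\chi(x_1,\dots,x_p)$.
\end{proof}

For the rest of the section we assume that the two $G$-schemes are
isomorphic. Then $\mu$ exists, and by Theorem \ref{sub:second}(1) the
prime $p$ is not a torsion prime.

\subsection{Odd primes}

\begin{proof}[Proof of necessity for odd $p$]
  Suppose that $p$ is not pretty good. By \ref{sub:primes}, either
  $X^*/\Z R$ has $p$-torsion, or $p=3$ and $R$ has a component $G_2$. In
  the first case let $R'$ be the set $J$ given by Lemma \ref{sub:typeA}
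  for roots. In the second, let $R'=\{b,3a+b\}$ in the notation of
  \ref{sub:exptype}. In both cases $R'$ is a base of a subsystem whose
  components have type $A_{p-1}$, and $X^*/\Z R'$ has $p$-torsion. The
  element $w$ of Lemma \ref{sub:weyl} then has order $p$, and
  $X^*/(1-w)X^*$ has $p$-torsion.

  Every $\Z_p\langle w\rangle$-lattice is a direct sum of copies of the
  trivial lattice, the regular lattice, and $\Z_p[\zeta]$ with $\zeta$
  a primitive $p$-th root of unity \cite[\S34B]{CR}. Only the last has
  torsion in its coinvariants, so it occurs in $X^*\otimes\Z_p$.
  Reducing and dualizing, we find a $w$-stable direct summand $M_0$ of
  $X_*/pX_*$ which is a single Jordan block of size $p-1$.

  Put $M=M_0\otimes k$. The map $y\mapsto y^p$ on $M_0$ extends
  linearly to an equivariant map $M\to\Sym^pM$. Since $y^{[p]}=y$ for
  $y\in M_0$, it is split by $\mu$ followed by the projection
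  $\tlie\to M$. So $M$ is a direct summand of $\Sym^pM$.

  On the other hand, $M$ is the quotient of the regular module $F$ by
  its fixed line. This gives an exact sequence
  \[
    0\to\Sym^{p-1}F\to\Sym^pF\to\Sym^pM\to0.
  \]
  The group $\langle w\rangle$ permutes the monomials of degree $p-1$
  freely, and it fixes exactly one monomial of degree $p$. Thus the
  first term is free, hence injective, and the middle term is the sum
  of $k$ and a free module. So the indecomposable summands of $\Sym^pM$
  have dimension $1$ or $p$. This is a contradiction, since $1<p-1<p$.
\end{proof}

\subsection{The prime $2$}

\begin{proof}[Proof of necessity for $p=2$]
  A root lying in $2X^*$ pairs evenly with all coroots. It is therefore
  a long root in a component of type $C_n$, where $C_1=A_1$. The halves
  of the positive long roots of this component lie in $X^*$, and they
  are dual to a basis of its coroot lattice. So $\SP_{2n}$ splits off
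  as a direct factor. Write $G=G'\times\prod_i\SP_{2n_i}$, where no root
  of $G'$ lies in $2X^*$.

  Suppose that $2$ is not pretty good for $G'$. As $2$ is not a torsion
  prime, either $G'$ has a component $C_n$ with $n\ge2$, or its
  character lattice modulo its root lattice has $2$-torsion. In both
  cases there are pairwise orthogonal roots $\beta_1,\dots,\beta_r$ of
  $G'$, with $r\ge1$, such that $\sum\beta_j\in2X^*$ and the
  $\beta_j^\vee$ are part of a basis of $\Z R^\vee$. In the first case
  take two orthogonal long roots, and in the second use Lemma
  \ref{sub:typeA}. Because $X_*/\Z R^\vee$ has no $2$-torsion, the
  elements $h_j=h_{\beta_j}$ are linearly independent. The
  differentials $\bar\beta_j$ are non-zero and have sum zero.

  Write $x\circ y=\mu(xy)$. The reflection in $\beta_j$ acts on $\tlie$
  by $x\mapsto x+\bar\beta_j(x)h_j$, and it fixes every $h_i$. The
  equivariance of $\mu$ thus gives
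  \[
    \bar\beta_j(x\circ h_i)\,h_j=\bar\beta_j(x)\,(h_j\circ h_i)
    \qquad(x\in\tlie).
  \]
  Hence $h_j\circ h_i\in kh_j$. By symmetry, $h_j\circ h_i=0$ for
  $i\ne j$, while $h_i\circ h_i=h_i^{[2]}=h_i$. The displayed equation
  now shows that $\bar\beta_j(x\circ h_1)$ is $\bar\beta_1(x)$ for
  $j=1$, and is $0$ otherwise. Summing over $j$ yields
  $\bar\beta_1=0$, a contradiction.
\end{proof}

\begin{rem}
  If $p\mid n$ and $n\ge3$, then for $\SL_n$ the varieties are
  equivariantly isomorphic but the schemes are not. Accordingly, the
  assertion that the natural representation of $\SL_n$ is of
  exponential type \cite[Lemma 1.8]{SFB1} must be read over reduced
  rings. For any $n\ge3$, the truncated exponential of
  $\operatorname{diag}(a,b,-a-b,0,\dots,0)$ over $k[a,b]/(a^p,b^p)$ does
  not have determinant $1$.
\end{rem}

\section{Exponentials in exceptional groups}\label{sec:exceptional}

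\subsection{}\label{sub:criterion}

Let $G$ be quasisimple of exceptional type, and let $p$ be good. We use
the Bala--Carter classification and associated cocharacters, for which
see \cite[Ch.~5]{Car} and \cite{M2}. Let $X$ be a distinguished
nilpotent element in the Lie algebra of a Levi subgroup $L$. Let $\tau$
be a cocharacter of $L$ associated with $X$, and let $2c$ be its
largest weight on $\Lie(L)$.

By \cite[Theorem 5.4]{M1}, $X^{[p]}=0$ if and only if $c<p$. In that
case there is a homomorphism $\sigma:\SL_2\to L$ which restricts to
$\tau$ on the diagonal torus, and whose restriction $x:\G_a\to L$ to
the upper unipotent subgroup has tangent vector $X$ \cite{Sei,M2}.

\begin{lem}
  Let $c<p$, and let $\rho$ be a faithful representation of $G$. Then
  $\exp(t\,d\rho(X))\in\rho(G)$ for all $t\in k$ if and only if all
  weights of $\rho\circ\tau$ are less than $p$.
\end{lem}

\begin{proof}
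  Let $n$ be the largest weight. The polynomial $\rho(x(t))$ has degree
  at most $n$, since the coefficient of $t^j$ raises weights by $2j$.
  Its degree is exactly $n$, as one sees on a composition factor of
  highest weight $n$ for $\SL_2$. The maps $\rho(x(t))$ and
  $\exp(t\,d\rho(X))$ agree modulo $t^p$. So they are equal if and only
  if $n<p$. This proves sufficiency.

  Conversely, suppose that the exponential has values in $\rho(G)$. It
  then defines a homogeneous homomorphism $\G_a\to G$. This
  homomorphism commutes with the central torus of $L$, so it has values
  in $L$. By Lemma \ref{sub:rigid} it equals $x$, and hence $n<p$.
\end{proof}

\subsection{}

\begin{proof}[Proof of Theorem \ref{sub:third}]
  The primes $p\ge7,17,17,29,59$ for $G_2,F_4,E_6,E_7,E_8$ respectively
  are covered by \cite[Cor.~7.4]{M1} and the remarks after it. The
  primes $3$ and $5$ for $G_2$ are covered by Lemma \ref{sub:exptype}.

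  For $F_4$ and $p=5$, respectively $p=11$, the $p$-nilpotent elements
  form the closure of the orbit $F_4(a_3)$, respectively $F_4(a_1)$
  \cite{CLNP}. The weighted diagrams are $0200$ and $2202$. The highest
  weight of the $26$-dimensional representation is
  $\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$, which pairs with these
  diagrams to give $4$ and $10$. Since the condition
  $\exp(d\rho(X))\in\rho(G)$ is closed, Lemma \ref{sub:criterion} shows
  that this representation is of exponential type.

  Conversely, torsion primes are excluded by \ref{sub:exptype} and
  Theorem \ref{sub:second}(1). The other primes missing from the list
  are good. A non-trivial representation has a non-zero dominant
  weight, and such a weight dominates either a minuscule weight or the
  highest short root. For dominant $\tau$, let $b$ be the least pairing
  of $\tau$ with one of these latter weights. Lemma \ref{sub:criterion}
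  excludes every good prime with $c<p\le b$. The weighted diagrams
  \cite[13.1]{Car} and the tables in \cite{Bou} give the following
  values.
  \[
    \begin{array}{c|l|l|r|r|l}
      G&\text{orbit}&\tau&c&b&\text{primes excluded}\\ \hline
      F_4&F_4(a_2)&0202&5&8&7\\
      F_4&F_4&2222&11&16&13\\
      E_6&A_4&220002&4&6&5\\
      E_6&E_6(a_3)&200202&5&8&7\\
      E_6&E_6(a_1)&222022&8&12&11\\
      E_6&E_6&222222&11&16&13\\
      E_7&E_7(a_1)&2220222&13&21&17,19\\
      E_7&E_7&2222222&17&27&19,23\\
      E_8&E_8(a_1)&22202222&23&46&29\le p\le43\\
      E_8&E_8&22222222&29&58&31\le p\le53
    \end{array}
  \]
  A faithful representation remains non-trivial on the derived group of
  a Levi subgroup of type $E_6$ or $E_7$. So the rows for $E_6$ also
  apply to $E_7$ and $E_8$, and the rows for $E_7$ also apply to $E_8$.
  This accounts for all the remaining primes.
\end{proof}

\begin{rem}
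  The existence of an exponential-type representation depends on the
  isogeny type, which answers a question raised in \cite[1.2]{M1}. For
  the adjoint group of type $E_6$, every non-zero dominant weight
  dominates the highest root. The regular orbit then gives $c=11$ and
  $b=22$. So for $p=17$ and $p=19$ the adjoint group has no such
  representation, although its simply connected cover has one.
\end{rem}

\end{document}
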